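\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf The Blume-Emery-Griffiths neural network: parallel dynamics for exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating functional equations for the parallel dynamics of the fully connected Blume-Emery-Griffiths network are proved to hold uniformly in time, up to times exponential in the number $N$ of neurons. The proof covers the basin of every linearly stable retrieval, quadrupolar or paramagnetic state at small positive loading, low-temperature retrieval up to a loading of order $1/\ln\beta$, and high temperatures at any loading. In these regimes the network relaxes within $O(\ln N)$ steps. The order parameters converge exponentially fast, and their limit solves the replica symmetric equations for synchronous updating, with no ansatz being made. The stationary equations obtained earlier from the signal-to-noise analysis are shown to miss this limit at first order in the loading. The main tool is a contraction inequality for the thermal variance of one parallel update.
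\end{abstract}

\section{Introduction}

Boll\'e, Busquets Blanco, Shim and Verbeiren \cite{BBSV} have studied the parallel dynamics of the Blume-Emery-Griffiths (BEG) network \cite{DK} at arbitrary temperature, using the signal-to-noise analysis (SNA) and the generating functional approach (GFA). The GFA reduces the network to one effective neuron, in the limit $N\to\infty$ at a fixed number of time steps. They evaluated the first few steps. For the stationary state they replaced the local fields by thermal averages and used a Maxwell construction, which reproduced the replica equations for sequential updating \cite{BV}. The relation between the two methods was later clarified for the Little-Hopfield model \cite{BBV}. A replica calculation for the synchronous BEG network \cite{BB}, following \cite{Per,FK}, gave a different set of stationary equations. It assumes replica symmetry and the absence of two-cycles. None of these works determines whether the effective neuron describes the network at long times, or whether it converges.

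Rigorous derivations of such effective dynamics are available for spin glasses and first-order algorithms \cite{BAG,Gru,CCM,Han,DGPZ1,DGPZ2}, for bounded or slowly growing times. Long-time limits have been analysed for Langevin dynamics, in spherical models \cite{DGM,DS} and under a global rapid-mixing condition \cite{FKLLS,FMWW}. The last two papers pass from mixing to a fluctuation-dissipation relation and then to replica symmetry, and we follow that order. Their condition cannot hold for a network with several memories, whose global mixing time is exponential in $N$. For retrieval states there are rigorous results on energy barriers \cite{New,LV} and on the replica symmetric equilibrium of the Hopfield model \cite{BG,Tal}. The low-temperature region in \cite{Tal} has the form $\alpha\le c/\ln\beta$.

Here we control the dynamics inside a retrieval or quadrupolar state at extensive loading, from the first step up to times $e^{cN}$, and we identify its limit. To our knowledge this has not been done before for the BEG or the Little-Hopfield model. A direct coupling of two copies of the network does not suffice: if they disagree on a fraction $\delta$ of the neurons, their fields differ by order $\sqrt{\alpha\delta}$, which exceeds $\delta$ for small $\delta$. We contract thermal variances instead. The resulting inequality is a discrete-time relative of the Bakry-\'Emery gradient estimate \cite{BE}. Like the criteria of \cite{BBo,EKZ} it involves an operator norm, but it needs that norm only locally.

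Section 2 fixes the model and the parameter regimes. Section 3 proves the uniform-in-time result, and Section 4 derives the stationary equations. Section 5 compares them with those of the SNA, and Section 6 lists what remains open. The cavity computations and the random matrix estimates are collected in three appendices.

\section{The BEG model}

There are $N$ neurons $\sigma_i\in\cS=\{-1,0,1\}$ and $p$ patterns, with $p/N\to\alpha>0$. The $\xi_i^\mu$ are independent, equal to $\pm1$ with probability $a/2$ each and to $0$ otherwise. We take $0<a<1$ and put $\tilde a=a(1-a)$. It is convenient to use the two-component variables
\begin{equation}
\varphi(s)=\Big(\frac{s}{\sqrt a},\frac{s^2}{\sqrt{\tilde a}}\Big),\qquad
x_i^\mu=\Big(\frac{\xi_i^\mu}{\sqrt a},\frac{(\xi_i^\mu)^2-a}{\sqrt{\tilde a}}\Big).
\end{equation}
The vector $x_i^\mu$ is bounded and centred, with identity covariance. Components are indexed by $k=1,2$, and $\circ$ is the componentwise product. The couplings and local fields are
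\begin{equation}
J_{ij}=\frac1N\sum_\mu x_i^\mu\circ x_j^\mu\quad(i\ne j),\qquad J_{ii}=0,\qquad
H_i(\sigma)=\sum_jJ_{ij}\circ\varphi(\sigma_j).
\end{equation}
Thus $H_i=(\sqrt a\,h_i,\sqrt{\tilde a}\,\theta_i)$, where $h_i,\theta_i$ are the fields of \cite{BBSV}. At each step all neurons are redrawn independently from
\begin{equation}
\pp(s|H_i)\propto\exp[\beta\,\varphi(s)\cdot H_i],\qquad 0<\beta<\infty .
\end{equation}
The pairs $(\xi_i^1,\sigma_i(0))$ are i.i.d.\ and independent of the other patterns.

Let $M(H_i)$ and $V(H_i)$ be the mean and covariance of $\varphi$ under $\pp(\cdot|H_i)$, so that $\nabla M=\beta V$. For $H\in\mathbb R^{2N}$, let $P_H$ be the product law, $\Var_H$ its variance, and $V(H)$ the block diagonal matrix of the $V(H_i)$. The transition operator is $Pf(\sigma)=P_{H(\sigma)}f$.

Define the $2N\times2p$ matrix $X_{ik,\mu k'}=\delta_{kk'}x^\mu_{ik}/\sqrt N$. Then
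\begin{equation}
H(\sigma)=\bJ\varphi(\sigma),\qquad \bJ=XX^T-D,\qquad U(\sigma)=X^T\varphi(\sigma),
\end{equation}
where $D$ is the diagonal of $XX^T$. The vector $U^1/\sqrt N$ is the pair $(m,l)$ of retrieval and activity overlaps, and the $U^\mu$ with $\mu\ge2$ are the residual overlaps.

Throughout, $L$ and $c$ are positive constants that do not depend on $N$ or on time and may change from line to line. We write w.h.p.\ for ``with probability tending to one''. Since the $x_i^\mu$ are bounded, $\|D\|\le L\alpha$. Put $g(\delta)=\sqrt{\delta\ln(e/\delta)}$, and let subscripts $I,I'$ denote restriction to sets of neurons.

\begin{lemma}\label{lem:J}
W.h.p., for all $\delta\in[1/N,1]$ and $|I|,|I'|\le\delta N$,
\[
\|\bJ_{II'}\|\le Lg(\delta),\qquad\|X_I\|^2\le L(g(\delta)+\alpha),
\]
where $L$ depends only on $a$ and $\max(\alpha,1)$. In particular $\|\bJ\|,\|X\|\le L$ and $\max|J_{ij}|\to0$.
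\end{lemma}

\begin{proof}
For unit vectors $v,v'\in\mathbb R^N$, the sum $N\sum v_iJ_{ij,k}v'_j$ consists of $p$ i.i.d.\ centred variables with bounded subexponential norm. By Bernstein's inequality \cite{Ver}, its modulus exceeds $Ny$ with probability at most $2e^{-cN\min(y,y^2)}$. Take $y=Lg(\delta)$ and a union bound over $\delta N=1,\dots,N$, over the at most $(e/\delta)^{2\delta N}$ pairs of sets, and over $1/4$-nets of size $9^{\delta N}$ for each vector. Finally, $X_IX_I^T=\bJ_{II}+D_{II}$.
\end{proof}

Write $m=(m_1,m_2)$ for the pair of overlaps. At zero loading it evolves by the map $\Phi(m)=\E[x\circ M(x\circ m)]$. At a fixed point $m^*$ put
\begin{equation}
A=\nabla\Phi(m^*),\qquad\chi_k^*=\beta\,\E V_{kk}(x\circ m^*),\qquad
\kappa=\max(\|A\|,\chi_1^*,\chi_2^*).
\end{equation}
The matrix $A$ is symmetric and positive semidefinite. We call $m^*$ \emph{stable} if $\kappa<1$. This is linear stability with respect to the condensed and the non-condensed patterns.

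For large $\beta$ there is a stable retrieval state near $(1,1)$, because $V$ is exponentially small there. Stable quadrupolar states exist too. For $a=4/5$ and $\beta=\frac{36}{31}\ln2$, the point $m^*=(0,31/45)$ gives $\langle s^2\rangle=4/5$ on active sites and $1/9$ on inactive ones, and substitution shows that it is a fixed point with $\kappa=\beta<1$.

Let $m(0)=\E[x\circ\varphi(\sigma(0))]$. We treat three regimes.
\begin{itemize}
\item[(I)] $\Phi^t(m(0))$ converges to a stable fixed point $m^*$, and $\alpha\le\alpha_0(a,\beta,m(0))$.
\item[(II)] Both components of $m(0)$ are positive, $\beta\ge\beta_0$ and $\alpha\le c_0/\ln\beta$, where $\beta_0$ and $c_0$ depend only on $a$ and $m(0)$.
\item[(III)] The loading and the initial law are arbitrary, and $\beta\le\beta_1(a,\alpha)$.
\end{itemize}
The positive constants $\alpha_0,\beta_0,c_0,\beta_1$ are provided by the proofs.

\section{The dynamics at all times}

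\subsection{The effective neuron}

In these variables the GFA result of \cite{BBSV} is the following process. Draw $(\xi,\sigma(0))$ from the initial law, and draw $\sigma(t+1)$ from $\pp(\cdot|H(t))$ with
\begin{equation}\label{eff}
H_k(t)=x_km_k(t)+\alpha\sum_{t'<t}R_k(t,t')\varphi_k(\sigma(t'))+\sqrt\alpha\,Z_k(t).
\end{equation}
Here $Z_1,Z_2$ are centred Gaussian processes with covariances $Q_1,Q_2$, independent of each other and of $(\xi,\sigma(0))$. With $\zeta(t)=\beta[\varphi(\sigma(t+1))-M(H(t))]$, the parameters are
\begin{gather}
m_k(t)=\E\,x_k\varphi_k(\sigma(t)),\qquad C_k(t,t')=\E\,\varphi_k(\sigma(t))\varphi_k(\sigma(t')),\notag\\
G_k(t,t')=\E\,\varphi_k(\sigma(t))\zeta_k(t'),\qquad B_k(t)=\E\,\zeta_k(t)^2,\notag\\
1+R_k=(1-G_k)^{-1},\qquad Q_k=(1+R_k)C_k(1+R_k)^T.\label{ker}
\end{gather}
Since $G_k(t,t')=0$ for $t\le t'$, these relations define the process step by step. The neural activity is $aC_1(t,t)$.

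In the finite network define $\zeta_i(t)$ in the same way, and put $U(t)=U(\sigma(t))$ and $Y(t)=X^T\zeta(t)$.

\begin{proposition}\label{prop:fin}
For all $\alpha,\beta$ and each fixed $t$, the following hold in probability.
\begin{itemize}
\item[$(S_t)$] The empirical law of $(\xi_i^1,\sigma_i(0),\dots,\sigma_i(t),H_i(0),\dots,H_i(t-1))$ converges weakly to the corresponding law of the effective neuron.
\item[$(P_t)$] The averages over $\mu\ge2$ of $U_k^\mu(u)U_k^\mu(u')$, $U_k^\mu(u)Y_k^\mu(u')$ and $Y_k^\mu(u)Y_k^\mu(u')$ converge to $Q_k(u,u')$, $R_k(u,u')$ and $\delta_{uu'}B_k(u)$. The time arguments are at most $t$ for $U$ and less than $t$ for $Y$.
\end{itemize}
For $\mu\ge2$, every moment of $U^\mu(t)$ and $Y^\mu(t)$ is bounded uniformly in $N$.
\end{proposition}

Finite-time statements of this kind are known for related models. We give a proof in Appendix A because the two components of $x_i^\mu$ are dependent and the neurons are discrete.

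Let $\nu_N^{t,t'}$ be the empirical law of $(\xi_i^1,\sigma_i(t),\sigma_i(t'))$, and $\nu^{t,t'}$ the corresponding law for (\ref{eff}). Our main result is the following.

\begin{theorem}\label{thm:main}
In each of the regimes (I)--(III) there is $\rho<1$ such that:
\begin{itemize}
\item[(a)] For every $\eps>0$ there is $c>0$ with
\[
\Prob\Big(\sup_{0\le t,t'\le e^{cN}}\|\nu_N^{t,t'}-\nu^{t,t'}\|_{TV}>\eps\Big)\to0 .
\]
\item[(b)] The limits $\bar m=\lim_tm(t)$, $\bar C_k(n)=\lim_tC_k(t+n,t)$, $\bar G_k(n)=\lim_tG_k(t+n,t)$ and $\bar C_k(\infty)=\lim_n\bar C_k(n)$ exist, and
\begin{gather}
|m(t)-\bar m|+|C_k(t,t)-\bar C_k(0)|\le L\rho^t,\qquad|G_k(t,t')|\le L\rho^{t-t'},\notag\\
\bar G_k(n)=\beta\,[\bar C_k(n-1)-\bar C_k(n+1)],\qquad n\ge1.\label{fdt}
\end{gather}
\item[(c)] W.h.p.\ over the patterns and $\sigma(0)$, the law of $\sigma(t)$ is within total variation distance $o(1)$ of the measure $\pi$ defined below (\ref{Pi}), uniformly for $L\ln N\le t\le e^{cN}$.
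\end{itemize}
In regime (I), $\rho$ can be any number in $(\kappa,1)$ if $\alpha_0$ is small enough. In regime (II) one can take $\rho=1/2$.
\end{theorem}

The horizon in (a) is optimal up to the value of $c$. Every transition has probability at least $e^{-LN}$, so each prescribed configuration is reached within an exponential time.

\subsection{Contraction of the thermal variance}

Let $\sigma^{js}$ be $\sigma$ with neuron $j$ set to $s$, and put $\Gamma f(\sigma)=\sum_{j,s}[f(\sigma^{js})-f(\sigma)]^2$. With $\omega_i=\mathrm{tr}\,V(H_i)$, define
\begin{equation}
\epsilon(H)^2=\max_j\sum_i\omega_i|J_{ij}|^2,\qquad
\lambda(H,H')=\beta\,\|V(H)^{1/2}\bJ\,V(H')^{1/2}\|+L_1\beta^2\epsilon(H).
\end{equation}

\begin{lemma}\label{lem:var}
Suppose $\|\bJ\|\le L_0$ and $\beta\max|J_{ij}|\le1$. There is $L_1=L_1(a,L_0)$ such that the following hold for every $f$ and $\sigma$, with $H=H(\sigma)$.
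\begin{itemize}
\item[(a)] $\Gamma(Pf)(\sigma)\le L_2\Var_Hf$, where $L_2=L_2(a,L_0,\beta)$.
\item[(b)] If $\beta\epsilon(H)\le1$, then for every $H'$,
\[
\sum_j\Var_{s\sim\pp(\cdot|H'_j)}\big[Pf(\sigma^{js})\big]\le\lambda(H,H')^2\,\Var_Hf .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $L$ depends only on $a$ and $L_0$. The replacement $b=(j,s)$ shifts $H_i$ by $\delta_i^b=J_{ij}\circ(\varphi(s)-\varphi(\sigma_j))$. The density of $P_{H(\sigma^b)}$ with respect to $P_H$ is $\Lambda^b(\tau)=\prod_i(1+\ell_i^b(\tau_i))$, where $\ell_i^b$ is centred under $\pp(\cdot|H_i)$. For any coefficients $w=(w_b)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
\Big(\sum_bw_b[Pf(\sigma^b)-Pf(\sigma)]\Big)^2\le\Var_Hf\cdot\Var_H\sum_bw_b\Lambda^b .
\end{equation}
Let $T_{bb'}=\sum_i\langle\ell_i^b,\ell_i^{b'}\rangle$, with inner products in $L^2(\pp(\cdot|H_i))$, and let $d=\max_bT_{bb}$. Products over different sets of neurons are orthogonal, so
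\begin{equation}\label{schur}
\Var_H\sum_bw_b\Lambda^b=\sum_{I\ne\emptyset}\Big\|\sum_bw_b\prod_{i\in I}\ell_i^b\Big\|_2^2
\le\sum_{n\ge1}\frac{w^TT^{\circ n}w}{n!}\le w^TTw+\|T\|(e^d-1)|w|^2 .
\end{equation}
The first inequality holds because $w^TT^{\circ n}w$ is a sum of squared norms over ordered $n$-tuples of neurons, in which each $n$-set occurs $n!$ times. The second uses Schur's bound $\|T\circ T'\|\le\|T\|\max_bT'_{bb}$ for positive semidefinite matrices.

Now $\ell_i^b=e^y/\E e^y-1$ with $y=\beta\delta_i^b\cdot(\varphi-M(H_i))$. We have $\|y\|_\infty\le L\beta|J_{ij}|\le L$ and $\|y\|_2\le L\beta|J_{ij}|\sqrt{\omega_i}$. Hence
\[
\|\ell_i^b-y\|_2\le L\|y\|_\infty\|y\|_2\le L\beta^2|J_{ij}|^2\sqrt{\omega_i},\qquad d\le L\beta^2\epsilon(H)^2 .
\]
Write $|w_j|^2=\sum_sw_{js}^2$. Since $\sum_j|J_{ij}|^2\le2L_0^2$,
\[
\sum_i\omega_i\Big(\sum_j|J_{ij}|^2|w_j|\Big)^2\le2L_0^2\sum_{i,j}\omega_i|J_{ij}|^2|w_j|^2\le2L_0^2\,\epsilon(H)^2|w|^2 .
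\]
Separating the linear part $y$ from the remainder therefore gives
\begin{equation}\label{lin}
(w^TTw)^{1/2}\le\beta|V(H)^{1/2}\bJ z|+L\beta^2\epsilon(H)|w|,\qquad
z_j=\sum_sw_{js}(\varphi(s)-\varphi(\sigma_j)).
\end{equation}
In particular $\|T\|^{1/2}\le L(\beta+\beta^2\epsilon(H))$. As $\epsilon(H)\le L$, taking the supremum of (\ref{cs}) over $|w|\le1$ proves (a).

The left side of (b) is the supremum of the left side of (\ref{cs}) over $w_{js}=\pp(s|H_j')\gamma_j(s)$, where the $\gamma_j$ are centred under $\pp(\cdot|H'_j)$ and $\sum_j\|\gamma_j\|_2^2\le1$. For such $w$ we have $|w|\le1$ and $z_j=\Cov(\gamma_j,\varphi)=V(H_j')^{1/2}v_j$ with $|v_j|\le\|\gamma_j\|_2$. If $\beta\epsilon(H)\le1$, the last term in (\ref{schur}) is at most $L\beta^4\epsilon(H)^2$. Together with (\ref{lin}) this proves (b).
\end{proof}

\subsection{Trapping regions}

Given a centre $U^\circ\in\mathbb R^{2p}$, put
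\begin{align*}
W_r&=\{\sigma:|U(\sigma)-U^\circ|\le r\sqrt N\},\\
\cH_r&=\{XU-Dz:\ |U-U^\circ|\le r\sqrt N,\ z\in(\mathrm{conv}\,\varphi(\cS))^N\}.
\end{align*}
The set $\cH_r$ is convex and contains $H(\sigma)$ for every $\sigma\in W_r$. In regimes (I), (II) and (III) we take $U^\circ=\sqrt N(m^*,0,\dots,0)$, $U^\circ=U(\xi^1)$ and $U^\circ=0$ respectively.

\begin{proposition}\label{prop:trap}
In each regime there are $0<r'<r$, $\rho<1$, $c>0$ and $t_0$ such that w.h.p.
\begin{itemize}
\item[(T1)] $P_H(W_{r'})\ge1-e^{-cN}$ for all $H\in\cH_r$;
\item[(T2)] $\beta\epsilon(H)\le1$ and $\lambda(H,H')\le\rho$ for all $H,H'\in\cH_r$;
\item[(T3)] $\sigma(t_0)\in W_r$.
\end{itemize}
The value of $\rho$ can be chosen as in Theorem \ref{thm:main}. In regime (I), $r$ can be made arbitrarily small by decreasing $\alpha_0$.
\end{proposition}

The proof is in Appendix B. We restrict Peretto's two-layer measure \cite{Per} to the trap:
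\begin{equation}\label{Pi}
\Pi(\sigma,\tau)\propto1_{W_r}(\sigma)\exp[\beta\,\varphi(\sigma)\cdot\bJ\varphi(\tau)].
\end{equation}
Its first marginal is called $\pi$. Given $\sigma$, the configuration $\tau$ has law $P_{H(\sigma)}$, so $\Pi(\tau\notin W_{r'})\le e^{-cN}$ by (T1). Also, $\Pi$ is symmetric on $W_r\times W_r$. It follows that
\begin{equation}\label{rev}
\|\pi P-\pi\|_{TV}\le e^{-cN},\quad\pi(W_{r'})\ge1-2e^{-cN},\quad
|\pi(f\cdot Pf')-\pi(Pf\cdot f')|\le2\|f\|_\infty\|f'\|_\infty e^{-cN},
\end{equation}
the last also for vector-valued $f,f'$.

\subsection{Proof of Theorem \ref{thm:main}}

Fix patterns for which Lemma \ref{lem:J}, (T1) and (T2) hold.

\paragraph{Loss of memory.}
Put $v_t=\sup_{H\in\cH_r}\Var_H(P^tf)$. The Efron-Stein inequality \cite[Theorem 3.1]{BLM} bounds $\Var_H(P^{t+1}f)$ by
\[
P_H\Big[\sum_j\Var_{s\sim\pp(\cdot|H_j)}P^{t+1}f(\sigma^{js})\Big].
\]
For $\sigma\in W_r$ we use Lemma \ref{lem:var}(b) and (T2), and for $\sigma\notin W_r$ we use (T1). This gives
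\begin{equation}
v_{t+1}\le\rho^2v_t+N\|f\|_\infty^2e^{-cN}.
\end{equation}
For $\sigma,\sigma'\in W_r$, join $H(\sigma)$ to $H(\sigma')$ by a segment, which lies in $\cH_r$. The derivative of $P_H(P^tf)$ along it is $\beta\Cov_H(P^tf,(H(\sigma')-H(\sigma))\cdot\varphi)$, which is at most $L\sqrt{Nv_t}$ in modulus. Average over $\sigma'$ with law $\pi$ and use (\ref{rev}). After decreasing $c$ we obtain
\begin{equation}\label{forget}
|P^tf(\sigma)-\pi f|\le L\rho^t\sqrt{Nv_0}+L\|f\|_\infty e^{-cN},\qquad\sigma\in W_r,\quad1\le t\le e^{cN}.
\end{equation}
Since $v_0\le\|f\|_\infty^2$, this and (T3) prove (c).

\paragraph{Concentration.}
Call a map $\Psi$ from $\cS^N$ to a Euclidean space \emph{$b$-regular} if $|\Psi|\le b$ and $\Gamma(v\cdot\Psi)\le b^2|v|^2/N$ for all $v$. By Efron-Stein and Lemma \ref{lem:var}(a), $P\Psi$ is then $Lb$-regular.

If $\Psi'$ is $b'$-regular, the scalar $\Psi\cdot\Psi'$ is $Lbb'$-regular. Indeed, its increments are $\Delta\Psi\cdot\Psi'+\Psi\cdot\Delta\Psi'+\Delta\Psi\cdot\Delta\Psi'$. The first two terms are controlled by the definition. For the third, taking $v=\Delta\Psi$ shows that $|\Delta\Psi|^2\le b^2/N$ for each of the $2N$ replacements, and likewise for $\Psi'$.

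Under a product law, a function with $\Gamma f\le v$ everywhere satisfies $\Prob(|f-\E f|>y)\le2e^{-y^2/2v}$ \cite[Theorem 6.7]{BLM}. Let $f$ be a $b$-regular scalar, and fix $n$ and $\eps$. Apply this bound to the $n$ increments of the martingale $P^{n-t}f(\sigma(t))$. For any starting point and large $N$,
\begin{equation}\label{conc1}
\Prob\big(|f(\sigma(n))-P^nf(\sigma(0))|>\eps\big)\le e^{-c'N},\qquad c'=c'(b,n,\eps)>0.
\end{equation}
For such $f$ we have $Nv_0\le b^2$. If $\sigma(0)\in W_r$, then (\ref{forget}) gives
\begin{equation}\label{conc2}
\Prob\big(|f(\sigma(n))-\pi f|>\eps+Lb\rho^n\big)\le e^{-c'N}.
\end{equation}

\paragraph{Uniformity in time.}
Let $\Psi,\Psi'$ be $L$-regular and put $O_N(t,t')=\Psi(\sigma(t))\cdot\Psi'(\sigma(t'))$ for $t\ge t'$. Suppose that $O_N(t,t')$ converges in probability to a constant $O(t,t')$ for all fixed times. Fix $\eps,n,n'$. By (T1) and (T3), w.h.p.\ the network stays in $W_r$ from time $t_0$ to time $e^{cN}$. The Markov property, (\ref{conc1}), (\ref{conc2}) and a union bound then show the following. For small enough $c$, w.h.p.\ and for all times up to $e^{cN}$,
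\begin{align}
|O_N(t,t')-\pi\Psi\cdot\Psi'(\sigma(t'))|&\le\eps+L\rho^n&&\text{if }t\ge\max(t',t_0)+n,\label{A}\\
|\pi\Psi\cdot\Psi'(\sigma(t'))-\pi\Psi\cdot\pi\Psi'|&\le\eps+L\rho^n&&\text{if }t'\ge t_0+n,\label{B}\\
|O_N(t'+j,t')-\pi(P^j\Psi\cdot\Psi')|&\le2\eps+L^{j+1}\rho^{n'}&&\text{if }j\le n,\ t'\ge t_0+n'.\label{C}
\end{align}
For (\ref{A}) we condition on the path up to time $t-n$. For (\ref{C}) we apply (\ref{conc1}) from time $t'$, and then (\ref{conc2}) to $P^j\Psi\cdot\Psi'$ from time $t'-n'$.

Choose $n$, and then $n'\ge n$, so that all three right sides are at most $3\eps$. Put $t_1=t_0+n'$. Each pair $(t,t')$ can now be replaced by a pair in $[0,t_1+n]^2$:
\begin{itemize}
\item If $t'\ge t_1$ and $t-t'\le n$, take $(t_1+t-t',t_1)$ and use (\ref{C}).
\item If $t'\ge t_1$ and $t-t'>n$, take $(t_1+n,t_1)$ and use (\ref{A}) and (\ref{B}).
\item If $t'<t_1$, take $(\min(t,t_1+n),t')$ and use (\ref{A}).
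\end{itemize}
This changes $O_N$ by at most $12\eps$. The rule does not depend on $N$, so it also changes $O$ by at most $12\eps$. On the finite square $O_N\to O$, and hence $\sup|O_N-O|\le25\eps$ w.h.p.

Take $\Psi=N^{-1/2}(1\{\xi_i^1=\xi,\sigma_i=s\})_i$ and $\Psi'=N^{-1/2}(1\{\xi_i^1=\xi,\sigma_i=s'\})_i$. By Proposition \ref{prop:fin} the hypothesis on $O_N$ holds, and (a) follows.

\paragraph{The limit $t\to\infty$.}
Let $N\to\infty$ and then $\eps\to0$ in (\ref{A})--(\ref{C}). This shows that $\bar O(j)=\lim_tO(t+j,t)$ exists, and that $|O(t,t)-\bar O(0)|\le L\rho^t$. It also shows that $O(t,t')$ has a limit $\bar O(\infty)$ when $t'$ and $t-t'$ both diverge. Moreover, in probability,
\begin{equation}\label{eqlim}
\pi(P^j\Psi\cdot\Psi')\to\bar O(j),\qquad\pi\Psi\cdot\pi\Psi'\to\bar O(\infty).
\end{equation}
The choice $\Psi=U_k^1/\sqrt N$, $\Psi'=1$ gives $O=m_k$. The choices
\begin{equation}\label{psi}
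\Psi=\Psi'=N^{-1/2}(\varphi_k(\sigma_i))_i\qquad\text{and}\qquad\Psi=\Psi'=p^{-1/2}(U_k^\mu)_{\mu\ge2}
\end{equation}
give $O=C_k$ and $O=Q_k$. All these maps are $L$-regular because $\|X\|\le L$.

For the two choices (\ref{psi}) and $t>t'$, Proposition \ref{prop:fin} gives
\begin{equation}\label{resp}
\beta\,\Psi(\sigma(t))\cdot[\Psi(\sigma(t'+1))-P\Psi(\sigma(t'))]\ \to\ G_k(t,t')\quad\text{and}\quad R_k(t,t'),
\end{equation}
respectively. The bracket is determined at time $t'+1$. By (\ref{conc2}) we may replace $\Psi(\sigma(t))$ by $\pi\Psi$ at a cost $\eps+L\rho^{t-t'}$. The resulting expression tends to zero by (\ref{conc1}). Hence $|G_k(t,t')|+|R_k(t,t')|\le L\rho^{t-t'}$.

Finally put $t=t'+n$ in (\ref{resp}) and let $t'\to\infty$. The first term tends to $\beta\bar O(n-1)$. By (\ref{eqlim}) with $\Psi'=P\Psi$, the second tends to $\beta\lim_N\pi(P^n\Psi\cdot P\Psi)$, and this equals $\beta\bar O(n+1)$ by (\ref{rev}). We obtain the fluctuation-dissipation relation (\ref{fdt}), in the form familiar for parallel dynamics \cite{Coo}, and also
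\begin{equation}\label{fdt2}
\bar R_k(n)=\beta\,[\bar Q_k(n-1)-\bar Q_k(n+1)].
\end{equation}
This completes the proof. \qed

\section{Stationary equations}

Define
\begin{gather*}
q_k=\bar C_k(\infty),\qquad\chi_k^+=\beta[\bar C_k(0)+\bar C_k(1)-2q_k],\qquad\chi_k^-=\beta[\bar C_k(0)-\bar C_k(1)],\\
\eta_k^+=\frac{\chi_k^+}{1-\chi_k^+},\qquad\eta_k^-=\frac{\chi_k^-}{1+\chi_k^-},\qquad
\bar H_k=x_k\bar m_k+\frac{\sqrt{\alpha q_k}}{1-\chi_k^+}\,z_k,
\end{gather*}
with independent standard Gaussian variables $z_1,z_2$. Let $\langle\cdot\rangle$ be the average over $(s,s')\in\cS^2$ with weight proportional to
\begin{equation}\label{pair}
\exp\beta\sum_k\Big\{\bar H_k(\varphi_k+\varphi_k')+\frac\alpha4\eta_k^+(\varphi_k+\varphi_k')^2+\frac\alpha4\eta_k^-(\varphi_k-\varphi_k')^2\Big\},
\end{equation}
where $\varphi=\varphi(s)$ and $\varphi'=\varphi(s')$. In this section $\E$ averages over $x$ and $z$.

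\begin{theorem}\label{thm:stat}
In each of the regimes (I)--(III) we have $0\le\chi_k^+<1$ and $\chi_k^-\ge0$. The law of $(\xi,\sigma(t),\sigma(t+1))$ converges to the law of $(\xi,s,s')$ given by (\ref{pair}), and
\begin{equation}\label{RS}
\bar m_k=\E\,x_k\langle\varphi_k\rangle,\qquad q_k=\E\langle\varphi_k\rangle^2,\qquad
\chi_k^\pm=\frac\beta2\,\E\big[\langle(\varphi_k\pm\varphi_k')^2\rangle-\langle\varphi_k\pm\varphi_k'\rangle^2\big].
\end{equation}
In regime (I) the limit is the only solution of (\ref{RS}) in a fixed neighbourhood of the zero-loading values.
\end{theorem}

These are the replica equations (46)--(51) of \cite{BB} without dilution or self-coupling, with $\chi_k^\pm=\chi_k\pm\chi_{kr}$ in the notation used there. The theorem proves that they give the long-time limit of the dynamics.

\begin{proof}
We drop the index $k$ and put $\hat G(y)=\sum_{n\ge1}\bar G(n)y^n$, with $\hat R$ defined likewise. Both series converge absolutely for $|y|\le1$. The identity $R=G+GR$ passes to the limit and gives $(1+\hat R)(1-\hat G)=1$. Summing (\ref{fdt}) yields $\hat G(1)=\chi^+$ and $\hat G(-1)=-\chi^-$. Summing (\ref{fdt2}) in the same way gives
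\begin{equation}\label{Qs}
\beta[\bar Q(0)+\bar Q(1)-2\bar Q(\infty)]=\eta^+,\qquad\beta[\bar Q(0)-\bar Q(1)]=\eta^-.
\end{equation}
By (\ref{eqlim}) and (\ref{rev}), the left sides of (\ref{Qs}) and the $\chi^\pm$ are limits of $\beta/2$ times the total variance of $\Psi(\sigma)\pm\Psi(\tau)$ under $\Pi$, for the maps (\ref{psi}). They are therefore nonnegative. In particular $1+\hat R(1)\ge1$, so $\chi^+<1$. Dominated convergence in the formula (\ref{ker}) for $Q$ gives
\begin{equation}\label{Qinf}
\bar Q(\infty)=(1+\hat R(1))^2\,\bar C(\infty)=\frac{q}{(1-\chi^+)^2}.
\end{equation}

Appendix C deduces from (\ref{Qs}) and (\ref{Qinf}) that the random marginal of $(\sigma_i,\tau_i)$ under $\Pi$ converges in distribution, jointly with $\xi_i^1$, to the random law (\ref{pair}). The limits (\ref{eqlim}) are deterministic limits of bounded variables, so they equal the limits of the expectations over the patterns. By exchangeability of the neurons these are single-site expectations. For instance,
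\[
q_k=\lim_N\E\big[(\pi\varphi_k(\sigma_1))^2\big]=\E\langle\varphi_k\rangle^2 .
\]
The other equations in (\ref{RS}), and the limit law, follow in the same way.

For uniqueness write (\ref{RS}) as $y=F(y,\alpha)$, with $y=(\bar m,q,\chi^+,\chi^-)$, and let $y^*$ be the zero-loading solution. A Gaussian average of a function with bounded derivatives is smooth in the variance, including at zero. Hence $F$ is smooth near $(y^*,0)$ on $\{q_k\ge0,\ \alpha\ge0\}$. At $\alpha=0$ it depends only on $\bar m$, and its $\bar m$-component is $\Phi$. In a norm that gives small weight to the other coordinates, $F(\cdot,\alpha)$ is therefore a contraction of a fixed neighbourhood of $y^*$ for all small $\alpha$.

It remains to place the limit in this neighbourhood. The network stays in $W_r$, so $|\bar m-m^*|\le r$ and $\alpha\bar Q_k(0)\le r^2$. By (\ref{Qs}) and (\ref{Qinf}), $\alpha\eta_k^\pm\le2\beta r^2$ and the noise in $\bar H_k$ has variance at most $r^2$. Then (\ref{RS}) gives $y=y^*+O(r)$, and it suffices to take $r$ small.
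\end{proof}

\section{Comparison with the SNA}

The stationary equations in Section 3.2 of \cite{BBSV} involve a single neuron. In our variables its weight is proportional to
\begin{equation}\label{sna}
\exp\beta\sum_k\Big\{\bar H_k\varphi_k+\frac\alpha2\frac{\chi_k}{1-\chi_k}\varphi_k^2\Big\},\qquad
\chi_k=\beta\,\E[\langle\varphi_k^2\rangle-\langle\varphi_k\rangle^2].
\end{equation}
The field $\bar H_k$ is as above with $\chi_k$ in place of $\chi_k^+$, and the equations for the overlaps and for $q_k$ are unchanged. The same contraction argument gives a unique solution near the zero-loading values. Call its overlap vector $m^{\rm SNA}$.

\begin{theorem}\label{thm:sna}
In regime (I), as $\alpha\to0$,
\begin{equation}
\bar m-m^{\rm SNA}=\alpha(1-A)^{-1}b+O(\alpha^2),\qquad
b=-\frac\beta2\sum_k\frac{\chi_k^{*2}}{1-\chi_k^{*2}}\,\E\big[x\circ\Cov\big(\varphi,(\varphi_k-M_k)^2\big)\big],
\end{equation}
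where $M$ and $\Cov$ refer to $\pp(\cdot|x\circ m^*)$. If $m_1^*>1/2$, then $b_1>0$. For every such stable retrieval state and all sufficiently small $\alpha>0$, the equations (\ref{sna}) therefore do not give the stationary overlaps of the parallel dynamics.
\end{theorem}

\begin{proof}
Both solutions are within $O(\alpha)$ of the zero-loading values, at which $\chi_k^\pm=\chi_k=\chi_k^*$ and $s,s'$ are independent. The Gaussian noise contributes the same first-order term to both systems. To first order, the quadratic terms in (\ref{pair}) act on the marginal of $s$ as the perturbation
\[
\alpha\beta\sum_k\Big[\tfrac14(\eta_k^++\eta_k^-)\varphi_k^2+\tfrac12(\eta_k^+-\eta_k^-)M_k\varphi_k\Big]
\]
of the exponent. In (\ref{sna}) the perturbation is $\frac12\alpha\beta\sum_k\eta_k^+\varphi_k^2$. Up to a constant the difference is $-\frac14\alpha\beta\sum_k(\eta_k^+-\eta_k^-)(\varphi_k-M_k)^2$, and at zero loading $\eta_k^+-\eta_k^-=2\chi_k^{*2}/(1-\chi_k^{*2})$. Subtracting the two overlap equations gives $(1-A)(\bar m-m^{\rm SNA})=\alpha b+O(\alpha^2)$.

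On a site with $\xi=1$ the mean of $s$ is $\mathsf m=m_1^*$. Let $w$ be the mean of $s^2$ there, so that $\mathsf m\le w<1$. Using $s^3=s$ we find
\[
b_1=\frac{\beta\,\mathsf m}2\Big[\frac{\chi_1^{*2}\,(3w-1-2\mathsf m^2)}{a(1-\chi_1^{*2})}+\frac{\chi_2^{*2}\,(2w-1)(1-w)}{\tilde a(1-\chi_2^{*2})}\Big].
\]
Since $3w-1-2\mathsf m^2\ge(2\mathsf m-1)(1-\mathsf m)$, both terms are positive for $\mathsf m>1/2$.
\end{proof}

The discrepancy has a simple origin. Under parallel updating two successive states of a neuron respond to the rest of the network through a symmetric and an antisymmetric mode, with coefficients $\eta^+$ and $\eta^-$. The marginal of (\ref{pair}) reduces to the form (\ref{sna}) when these coincide, but they differ by a term of order $\chi^2$.

\section{Concluding remarks}

In the three regimes, the effective neuron describes the network for exponentially long times and converges to the two-layer replica symmetric state. Replica symmetry and the absence of two-cycles in the order parameters come out of the proof.

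Several questions remain open. The constants $\alpha_0$ and $c_0$ are not optimized, and we do not reach the critical capacity or the spin-glass phase. We also give no rate in $N$, and zero temperature is not covered. Replica theory for the Hopfield model predicts that the replica symmetric retrieval state becomes unstable at a temperature exponentially small in $1/\alpha$ \cite{AGS}. This suggests that $1/\ln\beta$ is the correct scale in regime (II), but we have not proved a matching upper bound.

\appendix

\section{Finite times}

We prove Proposition \ref{prop:fin} by combining the dynamical cavity method (see \cite{DGPZ2} for another rigorous version) with a change of measure on paths, as in \cite{BAG,Gru}. The statement is proved for all networks with $N+O(1)$ neurons, normalization $1/N$ and $p/N\to\alpha$. The induction hypothesis thus remains available when neurons or patterns are removed.

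Suppose the fields of a reference dynamics are shifted by amounts $\delta_j(u)$ that are known at time $u$. The density $\Lambda$ of the new path law up to time $t$ satisfies
\begin{equation}\label{LR}
\ln\Lambda=\sum_{u<t}\sum_j\Big[\delta_j(u)\cdot\zeta_j(u)-\frac{\beta^2}2\delta_j(u)\cdot V_j(u)\delta_j(u)+O(|\delta_j(u)|^3)\Big],
\end{equation}
with $\zeta_j$ and $V_j$ evaluated at the reference fields. We use Le Cam's argument. If $\Lambda$ converges in law, jointly with other variables, to a limit of mean one, then it is uniformly integrable. The laws of those variables tilted by $\Lambda$ then converge to the tilted limit.

\paragraph{Moments.}
As reference take the dynamics that ignores pattern $\mu\ge2$. Its path is independent of $x^\mu$, and
\begin{equation}\label{dpat}
\delta_j(u)=N^{-1/2}x_j^\mu\circ U^\mu(u)-N^{-1}x_j^\mu\circ x_j^\mu\circ\varphi(\sigma_j(u)).
\end{equation}
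Let $y_u=K^uy$ with $y\ge1$, and switch the shift off from the first time at which $|U^\mu(u)|>y_u$. A single update contributes a factor at most $e^{L|\delta_j|^2}$ to the second moment of the density. Up to time $u$, the stopped density therefore has second moment at most $\exp(L\sum_{u'<u}y_{u'}^2)$.

Under the reference law, Hoeffding's inequality gives $\Prob(|U^\mu(u)|>y_u)\le4e^{-cy_u^2}$. By Cauchy-Schwarz, the true probability that the first violation occurs at time $u$ is at most $2e^{-c'y^2}$, once $K$ is large. So $U^\mu(t)$ has bounded moments. The same holds for $Y^\mu(t)$, which given the past is $N^{-1/2}$ times a sum of independent, bounded, centred terms.

\paragraph{$(S_t)$ implies $(P_t)$.}
Keep this reference dynamics and condition on its path and on the other patterns. By $(S_t)$ and the central limit theorem, $(U^\mu,Y^\mu)$ converges to a centred Gaussian pair $(\mathsf U,\mathsf Y)$. Its two components $k=1,2$ are independent, and
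\[
\E\,\mathsf U_k\mathsf U_k^T=C_k,\qquad\E\,\mathsf U_k\mathsf Y_k^T=G_k,\qquad\E\,\mathsf Y_k\mathsf Y_k^T=B_k,
\]
where $B_k$ is the positive diagonal matrix with entries $B_k(u)$. The law of large numbers gives
\[
\frac{\beta^2}N\sum_jx_{jk}^\mu x_{jk'}^\mu V_{j,kk'}(u)\to\delta_{kk'}B_k(u).
\]
The second term of (\ref{dpat}) contributes $-\sum_{k,u}G_k(u,u)=0$ to (\ref{LR}) in the limit, and the cubic terms vanish. Therefore
\[
\Lambda\to\exp\sum_k\sum_{u<t}\big[\mathsf U_k(u)\mathsf Y_k(u)-\tfrac12B_k(u)\mathsf U_k(u)^2\big].
\]
The same expansion shows that $Y^\mu$, computed with the true fields, tends to $\mathsf Y'=\mathsf Y-B\mathsf U$.

Write $\mathsf U=GB^{-1}\mathsf Y+\mathsf U^\perp$ with $\mathsf U^\perp$ independent of $\mathsf Y$. Since $G$ is strictly lower triangular, $\mathsf U(u)$ depends only on $\mathsf U^\perp$ and on earlier values of $\mathsf Y$. Integrating the $\mathsf Y(u)$ in reverse time order shows that the limit density has mean one. It also shows that, under the tilt, $(\mathsf U^\perp,\mathsf Y')$ has the original law of $(\mathsf U^\perp,\mathsf Y)$. As $(1-G)\mathsf U=GB^{-1}\mathsf Y'+\mathsf U^\perp$, the tilted second moments of $(\mathsf U,\mathsf Y')$ are $Q$, $R$ and $B$.

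If two patterns are removed, the only new terms in (\ref{LR}) contain $N^{-1}\sum_jx_{jk}^\mu x_{jk'}^{\mu'}V_{j,kk'}$, which tends to zero. The two limits are thus independent. By exchangeability and the moment bounds, each average in $(P_t)$ has the stated limiting mean and a vanishing variance.

\paragraph{$(S_t)$ and $(P_t)$ imply $(S_{t+1})$.}
Remove neuron $i$ and prescribe its path $s_0,\dots,s_{t+1}$. Relative to the network without $i$, and given $\sigma_i(0)=s_0$, this path has weight $\Lambda\prod_{u\le t}\pp(s_{u+1}|H_i(u))$. Here $\Lambda$ corresponds to $\delta_j(u)=J_{ji}\circ\varphi(s_u)$ for $u<t$. With $U$ and $Y$ taken in the reduced network,
\[
H_i(u)=\frac1{\sqrt N}\sum_\mu x_i^\mu\circ U^\mu(u),\qquad
\sum_j\delta_j(u)\cdot\zeta_j(u)=\varphi(s_u)\cdot\frac1{\sqrt N}\sum_\mu x_i^\mu\circ Y^\mu(u).
\]
The vectors $x_i^\mu$ are independent of the reduced network. The terms $\mu=1$ in the two sums tend to $x_i^1\circ m(u)$ and to zero. By $(P_t)$ and Lyapunov's central limit theorem, the remaining sums converge jointly to Gaussian processes $(\sqrt\alpha Z,F)$. The components $k=1,2$ are independent, and the covariances are $\alpha Q_k$, $\alpha R_k$ and $\alpha B_k$.

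The quadratic term in (\ref{LR}) is a quadratic form in $(x_i^\mu)_\mu$ whose matrix has norm $O(1/N)$, so its variance is $O(1/N)$. The entries of $D$ tend to $\alpha$ uniformly, so its mean tends to $\frac\alpha2\sum_k\varphi_k(s_u)^2B_k(u)$. The cubic terms vanish by Lemma \ref{lem:J}. Hence
\[
\Lambda\to\exp\sum_k\sum_{u<t}\big[\varphi_k(s_u)F_k(u)-\tfrac\alpha2\varphi_k(s_u)^2B_k(u)\big].
\]
This density has mean one and shifts $\sqrt\alpha Z_k(u)$ by $\alpha\sum_{u'}R_k(u,u')\varphi_k(s_{u'})$. The result is (\ref{eff}).

If two neurons are removed, their direct coupling tends to zero, and the cross term in (\ref{LR}) has mean zero and variance $O(1/N)$. Their limits are independent, and exchangeability gives $(S_{t+1})$. Since $(S_0)$ is the law of large numbers, the induction is complete. \qed

\section{The three regimes}

We prove Proposition \ref{prop:trap}. The use of small submatrices is in the spirit of \cite{New,BG}. All statements hold w.h.p., and also for a network with one neuron removed.

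\subsection{Regime (I)}

Here $\alpha\le1$, and $L$ does not depend on $\alpha$ or $r$. For a unit vector $v\in\mathbb R^{2p}$ put $y_i=\sum_\mu x_i^\mu\circ v^\mu$. Then
\[
\beta\,v\cdot X^TV(XU^\circ)Xv=\frac\beta N\sum_iy_i\cdot V(x_i^1\circ m^*)\,y_i .
\]
This is an average of i.i.d.\ subexponential variables with mean $v^1\cdot Av^1+\sum_{\mu\ge2,k}\chi_k^*(v_k^\mu)^2\le\kappa$. Bernstein's inequality and a net of size $9^{2p}$ give $\beta\|X^TV(XU^\circ)X\|\le\kappa+L\sqrt\alpha$.

For $H\in\cH_r$ we have $|H-XU^\circ|\le r_1\sqrt N$ with $r_1=L(r+\alpha)$. So $|H_i-(XU^\circ)_i|\le\sqrt{r_1}$ outside a set of $r_1N$ neurons. Use the Lipschitz continuity of $V$ off this set and Lemma \ref{lem:J} on it. This gives
\begin{equation}\label{k1}
\beta\|X^TV(H)X\|\le\kappa_1:=\kappa+L\big(\sqrt\alpha+\sqrt{r_1}+g(r_1)\big),\qquad H\in\cH_r .
\end{equation}
The diagonal entries of $\bJ^2$ are at most $2\|X\|^2\|D\|+2\|D\|^2\le L\alpha$, so $\epsilon(H)\le L\sqrt\alpha$. From $\bJ=XX^T-D$ we get $\lambda(H,H')\le\kappa_1+L\sqrt\alpha$. Given $\rho\in(\kappa,1)$, choose $r$ and then $\alpha_0$ so small that $\kappa_1\le(\kappa+\rho)/2$ and (T2) holds.

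For $m\in\mathbb R^2$ put $U_m=\sqrt N(m,0,\dots,0)$. We need three estimates.
\begin{itemize}
\item For fixed $m$, $|X^TM(XU_m)-U_{\Phi(m)}|\le L\sqrt{\alpha N}$. The condensed block obeys the law of large numbers. Given $\xi^1$, the other blocks are independent, centred and subgaussian. In the same way $|U(\sigma(0))-U_{m(0)}|\le L\sqrt{\alpha N}$.
\item For every $H$, $|U(\sigma)-X^TM(H)|\le L\sqrt{\alpha N}$ with $P_H$-probability at least $1-e^{-p}$. This follows from Hoeffding's inequality and a net of size $5^{2p}$.
\item For $H=XU-Dz$, $|X^TM(H)-X^TM(XU)|\le L\alpha\sqrt N$.
\end{itemize}
The map $U\mapsto X^TM(XU)$ has Jacobian $\beta X^TV(XU)X$. By (\ref{k1}) it is $\kappa_1$-Lipschitz on the ball of radius $r\sqrt N$ about $U^\circ$. For $H\in\cH_r$ it follows that $|U(\sigma)-U^\circ|\le(\kappa_1r+L\sqrt\alpha)\sqrt N$ with probability at least $1-e^{-p}$. For small $\alpha_0$ this is (T1), with $r'=\rho r$.

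The same map is globally $L$-Lipschitz, so induction gives $|U(\sigma(t))-U_{\Phi^t(m(0))}|\le L^{t+1}\sqrt{\alpha N}$. Choose $t_0$ with $|\Phi^{t_0}(m(0))-m^*|\le r/2$ and decrease $\alpha_0$ once more. This gives (T3).

\subsection{Regime (II)}

Here $L$ depends only on $a$ and $m(0)$. Put $r=\beta^{-3}$. The \emph{margin} of $H_i$ is
\[
\min_{s\ne\xi_i^1}(\varphi(\xi_i^1)-\varphi(s))\cdot H_i ,
\]
a Lipschitz function of $H_i$. If it is at least $\gamma$, the update differs from $\xi_i^1$ with probability at most $2e^{-\beta\gamma}$, and $\omega_i\le Le^{-\beta\gamma}$. For $m_1,m_2>0$, the margin of $x_i^1\circ m$ is $\min(m_1+m_2,2m_1)/a$ on active sites and $m_2/(1-a)$ on inactive ones. It is thus at least $\min(m_1,m_2)$.

By $(S_1)$, the empirical law of the $H_i(0)$ tends to that of $x\circ m(0)$ plus Gaussian noise of variance at most $L\alpha$. The fraction of margins below $\frac12\min_km_k(0)$ is therefore at most $Le^{-1/(L\alpha)}$. This is less than $r^3$ if $c_0$ is small and $\beta_0$ is large. Consequently $\sigma(1)$ differs from $\xi^1$ on at most $2r^3N$ neurons. Then $|U(\sigma(1))-U^\circ|\le Lr^{3/2}\sqrt N$, which gives (T3) with $t_0=1$.

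The same argument applies to the initial state $\xi^1$, whose overlaps tend to $(1,1)$. It shows that $H(\xi^1)$ has margin at least $3/4$ outside $r^3N$ neurons. For $H\in\cH_r$,
\[
H-H(\xi^1)=X(U-U^\circ)-D(z-\varphi(\xi^1)).
\]
The first term has norm at most $Lr\sqrt N$, and the second has entries of size at most $L\alpha$. Hence $H$ has margin at least $1/2$ outside a set $I(H)$ of at most $\delta N/2$ neurons, where $\delta=Lr^2$.

For large $\beta$ we have $2e^{-\beta/2}\le\delta/4$. By Hoeffding's inequality, a configuration drawn from $P_H$ differs from $\xi^1$ on at most $\delta N$ neurons, except with probability exponentially small in $N$. For such a configuration Lemma \ref{lem:J} gives
\[
|U(\sigma)-U^\circ|^2\le L(g(\delta)+\alpha)\,\delta N\le r^2N/4 .
\]
This is (T1) with $r'=r/2$.

Off $I(H)$ we have $\omega_i\le Le^{-\beta/2}$. Apply Lemma \ref{lem:J} to the pairs $(I(H),I(H'))$ and $(I(H),\{j\})$. Both $\|V(H)^{1/2}\bJ V(H')^{1/2}\|$ and $\epsilon(H)$ are then at most $L(g(\delta)+e^{-\beta/4})$. Since $g(\delta)\le L\beta^{-3}\sqrt{\ln\beta}$, (T2) holds with $\rho=1/2$ for large $\beta_0$.

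\subsection{Regime (III)}

Take $r'$ so large that $W_{r'}=\cS^N$, and put $r=2r'$ and $t_0=0$. Then (T1) and (T3) are trivial. We have $\epsilon(H)\le L$ and $\lambda\le L(\beta+\beta^2)$ with $L=L(a,\alpha)$, so (T2) holds for small $\beta$. \qed

\section{The stationary law of one neuron}

This is a cavity computation of the type used in \cite{BG,Tal}. The concentration it needs is supplied by the dynamics.

Remove neuron $i$ and put $r''=(r+r')/2$. The reduced network has the same effective process. It satisfies (T1)--(T3) with $r''$ in place of $r$ and $t_0+1$ in place of $t_0$. Let $\Pi'$ and $\pi'$ be its measures (\ref{Pi}) with radius $r''$.

Removing a neuron changes $U-U^\circ$ by a vector of bounded norm. The configurations whose restriction lies in the reduced $W_{r''}$ therefore form a set between $W_{r'}$ and $W_r$. By (\ref{rev}), up to an exponentially small error, $\Pi(\sigma_i=s,\tau_i=s')$ equals the normalized weight
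\[
\mathcal Z(s,s')=\Pi'\Big[\exp\Big(\frac1{\sqrt N}\sum_\mu x_i^\mu\cdot v^\mu\Big)\Big],\qquad
v^\mu=\beta\big(\varphi\circ U^\mu(\tau)+\varphi'\circ U^\mu(\sigma)\big).
\]
Here $\varphi=\varphi(s)$ and $\varphi'=\varphi(s')$, and the $x_i^\mu$ are independent of $\Pi'$.

Start the reduced dynamics from $\pi'$. Then (\ref{rev}) and (\ref{conc2}) show that under $\pi'$ every $L$-regular scalar is within any fixed $\eps$ of its mean, except with exponentially small probability. Let $v=(v^\mu)_{\mu\ge2}$, let $\tilde v$ be an independent copy under $\Pi'$, and put $\bar v^\mu=\beta(\varphi+\varphi')\circ\pi'U^\mu$ for $\mu\ge2$. With (\ref{conc1}) and (\ref{eqlim}) we get, in probability, $v^1/\sqrt N\to\beta(\varphi+\varphi')\circ\bar m$ and
\begin{align*}
\frac{|v|^2}N&\to b_1=\alpha\beta^2\sum_k\big[\bar Q_k(0)(\varphi_k^2+\varphi_k'^2)+2\bar Q_k(1)\varphi_k\varphi_k'\big],\\
\frac{v\cdot\tilde v}N,\ \frac{v\cdot\bar v}N,\ \frac{|\bar v|^2}N&\to b_2=\alpha\beta^2\sum_k\bar Q_k(\infty)(\varphi_k+\varphi_k')^2 .
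\end{align*}

We also need that no further pattern condenses. Each $U_k^\mu/\sqrt N$ is $L$-regular. By (\ref{conc2}) and a union bound, w.h.p.
\[
\max_{\mu\ge2}\frac{|\pi'U^\mu|}{\sqrt N}\le\max_{\mu\ge2}\frac{|U^\mu(t_0+1+n)|}{\sqrt N}+\eps+L\rho^n .
\]
The first term on the right tends to zero by the moment bounds in Proposition \ref{prop:fin}. Together with the concentration under $\pi'$, this gives $\max_{\mu\ge2}(|v^\mu|+|\bar v^\mu|)/\sqrt N\to0$.

For any deterministic vector $u$ with $|u|\le L\sqrt N$,
\[
\ln\E\exp\Big(\frac1{\sqrt N}\sum_{\mu\ge2}x_i^\mu\cdot u^\mu\Big)=\frac{|u|^2}{2N}+O\Big(\max_\mu\frac{|u^\mu|}{\sqrt N}\Big),
\]
and both sides are bounded. Put $b_0=\beta(\varphi+\varphi')\cdot(x_i^1\circ\bar m)$ and
\[
\bar{\mathcal Z}(s,s')=\exp\Big(b_0+\frac1{\sqrt N}\sum_{\mu\ge2}x_i^\mu\cdot\bar v^\mu+\frac{b_1-b_2}2\Big).
\]
Average over $(x_i^\mu)_{\mu\ge2}$ using the last formula with $u=v+\tilde v$, $v+\bar v$ and $2\bar v$. The averages of $\mathcal Z^2$, $\mathcal Z\bar{\mathcal Z}$ and $\bar{\mathcal Z}^2$ are all asymptotic to $\exp(2b_0+b_1+b_2)$. Hence $\mathcal Z-\bar{\mathcal Z}\to0$ in probability.

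By the central limit theorem, $N^{-1/2}\sum_{\mu\ge2}x_i^\mu\circ\pi'U^\mu$ tends to $(\sqrt{\alpha\bar Q_k(\infty)}\,z_k)_{k=1,2}$, independently of $x_i^1$. By (\ref{Qinf}) this is the noise in $\bar H$. By (\ref{Qs}),
\[
\frac{b_1-b_2}2=\frac{\alpha\beta}4\sum_k\big[\eta_k^+(\varphi_k+\varphi_k')^2+\eta_k^-(\varphi_k-\varphi_k')^2\big].
\]
The nine weights $\mathcal Z(s,s')$ therefore converge jointly in distribution to the strictly positive weights (\ref{pair}). \qed

\begin{thebibliography}{99}\small
\bibitem{BBSV} D. Boll\'e, J. Busquets Blanco, G.M. Shim and T. Verbeiren, The Blume-Emery-Griffiths neural network: dynamics for arbitrary temperature, arXiv:cond-mat/0304553.
\bibitem{DK} D.R. Carreta Dominguez and E. Korutcheva, Phys. Rev. E 62 (2000) 2620.
\bibitem{BV} D. Boll\'e and T. Verbeiren, Thermodynamics of fully connected Blume-Emery-Griffiths neural networks, arXiv:cond-mat/0210237.
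\bibitem{BBV} D. Boll\'e, J. Busquets Blanco and T. Verbeiren, The signal-to-noise analysis of the Little-Hopfield model revisited, J. Phys. A 37 (2004) 1951.
\bibitem{BB} D. Boll\'e and J. Busquets Blanco, The Blume-Emery-Griffiths neural network with synchronous updating and variable dilution, Eur. Phys. J. B (2005), arXiv:cond-mat/0505326.
\bibitem{Per} P. Peretto, Biol. Cybern. 50 (1984) 51.
\bibitem{FK} J.F. Fontanari and R. K\"oberle, J. Physique 49 (1988) 13.
\bibitem{BAG} G. Ben Arous and A. Guionnet, Large deviations for Langevin spin glass dynamics, Probab. Theory Relat. Fields 102 (1995) 455.
\bibitem{Gru} M. Grunwald, Sanov results for Glauber spin-glass dynamics, Probab. Theory Relat. Fields 106 (1996) 187.
\bibitem{CCM} M. Celentano, C. Cheng and A. Montanari, The high-dimensional asymptotics of first order methods with random data, arXiv:2112.07572.
\bibitem{Han} Q. Han, Entrywise dynamics and universality of general first order methods, Ann. Statist. (2025).
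\bibitem{DGPZ1} Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborov\'a, Sequential dynamics in Ising spin glasses, arXiv:2506.09877.
\bibitem{DGPZ2} Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborov\'a, Rigorous asymptotics for first-order algorithms through the dynamical cavity method, arXiv:2603.14573.
\bibitem{DGM} A. Dembo, A. Guionnet and C. Mazza, Limiting dynamics for spherical models of spin glasses at high temperature, arXiv:math/0609546.
\bibitem{DS} A. Dembo and E. Subag, Dynamics for spherical spin glasses, arXiv:1908.01126 and arXiv:2503.23342.
\bibitem{FKLLS} Z. Fan, J. Ko, B. Loureiro, Y.M. Lu and Y. Shen, Dynamical mean-field analysis of adaptive Langevin diffusions: replica-symmetric fixed point and empirical Bayes, preprint (2025).
\bibitem{FMWW} Z. Fan, T. Misiakiewicz, L. Wang and G.G. Wen, Dynamical mean-field limit and replica-symmetric free energy for the orthogonally-invariant SK model, arXiv:2607.10102.
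\bibitem{New} C.M. Newman, Neural Networks 1 (1988) 223.
\bibitem{LV} M. L\"owe and F. Vermet, The storage capacity of the Blume-Emery-Griffiths neural network, J. Phys. A 38 (2005) 3483.
\bibitem{BG} A. Bovier and V. Gayrard, Hopfield models as generalized random mean field models, arXiv:cond-mat/9607103.
\bibitem{Tal} M. Talagrand, \emph{Mean Field Models for Spin Glasses}, Vols. I and II, Springer, 2011.
\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives, Lecture Notes in Math. 1123 (1985) 177.
\bibitem{BBo} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. 276 (2019) 2582.
\bibitem{EKZ} R. Eldan, F. Koehler and O. Zeitouni, Probab. Theory Relat. Fields 182 (2022) 1035.
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
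\bibitem{Coo} A.C.C. Coolen, Statistical mechanics of recurrent neural networks II: dynamics, in \emph{Handbook of Biological Physics}, Vol. 4, Elsevier, 2001.
\bibitem{AGS} D.J. Amit, H. Gutfreund and H. Sompolinsky, Ann. Phys. 173 (1987) 30.
\end{thebibliography}

\end{document}
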